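\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\vn}{\mathrm{v}}
\newcommand{\init}{\operatorname{in}_{\prec}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}

\begin{document}

\title{Universality of v-numbers of binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The v-number of the binomial edge ideal $J_G$ of a connected graph is at most the connected domination number $\gamma_c(G)$, and a number of recent works look for an exact combinatorial description of it. We show that $\vn(J_G)$ can detect the top homology of any simplicial complex, already for chordal graphs. It therefore depends on the ground field, and we determine all the ways in which it can do so. Over each fixed field, computing $\vn(J_G)$ is $\PSPACE$-complete, and so is deciding whether $\vn(J_G)=\gamma_c(G)$. We also disprove the inequality $\vn(J_G)\leq \vn(\init(J_G))$ suggested by Jaramillo-Velez and Seccia, and replace it with the best possible one, which is quadratic.
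\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a proper homogeneous ideal of a standard graded polynomial ring $S$ over a field $K$. Each associated prime of $I$ is a colon ideal $(I:f)$, and the v-\emph{number} records the first degree in which one of them appears:
$$
\vn(I):=\min\{\deg f\mid f\in S \text{ is homogeneous and } (I:f) \text{ is prime}\}.
$$
Requiring $(I:f)$ to be a given associated prime $\mathfrak p$, one obtains the \emph{local} v-number $\vn_{\mathfrak p}(I)$. These invariants come from the work of Cooper et al.\ \cite{CSTVV} on minimum distance functions of evaluation codes. For a squarefree monomial ideal, Jaramillo and Villarreal \cite{JV} expressed $\vn(I)$ as the least size of a certain kind of stable set. In particular, in that case it does not depend on $K$.

The search for a similar description for the binomial edge ideal $J_G$ of a graph was started by Jaramillo-Velez and Seccia \cite{JS} and by Ambhore, Saha and Sengupta \cite{ASS}. If $G$ is connected and not complete, one local v-number of $J_G$ is the connected domination number $\gamma_c(G)$ \cite[Theorem 3.2]{JS}, and hence $\vn(J_G)\leq\gamma_c(G)$. Formulas have since been found for Cohen--Macaulay closed graphs \cite{DJS}, and for local v-numbers at minimal cuts \cite{Liw1}, of closed graphs \cite{SZ}, and at suitable primes of block graphs \cite{DKK}. For arbitrary graphs, Liwski \cite{Liw2} places each local v-number over $\mathbb C$ between two transversal numbers, and asks how much of it the combinatorics of the graph determines.

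We show that formulas of this kind cannot be extended to all graphs. Even the question of whether the bound $\gamma_c(G)$ is attained can encode the top homology of an arbitrary complex.

\begin{theoremx}[Theorem \ref{homology}]\label{A}
For every finite simplicial complex $\Delta$ of dimension $q\geq0$ there is a connected chordal graph $G$ such that, over every field $K$,
$$
\vn(J_G)=\begin{cases}\gamma_c(G)-1&\text{if }\widetilde H_q(\Delta;K)\neq0,\\ \gamma_c(G)&\text{if }\widetilde H_q(\Delta;K)=0.\end{cases}
$$
\end{theoremx}

Thus $\vn(J_G)$ is not an invariant of the graph alone. Write $\vn^K(J_G)$ when the field has to be specified. This number depends only on the characteristic of $K$, and semicontinuity turns out to be the only restriction on how it varies.

\begin{corollaryx}[Corollary \ref{fields}]\label{B}
Let $\delta$ be an integer-valued function on the set of primes. There is a graph $G$ with
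$$
\vn^{\mathbb Q}(J_G)-\vn^{\mathbb F_p}(J_G)=\delta(p)\quad\text{for all primes }p
$$
if and only if $\delta$ is nonnegative and has finite support. In that case $G$ can be chosen connected and chordal.
\end{corollaryx}

One could still hope for a description over one field, say $\mathbb C$. Our main result is an obstruction to this as well. Recall that $\PSPACE$ is the class of problems that can be solved with a polynomial amount of memory. It contains $\NP$ and the whole polynomial hierarchy, and is expected to be strictly larger.

\begin{theoremx}[Theorem \ref{pspace}]\label{C}
Fix any field $K$. The following problems are $\PSPACE$-complete, even for connected chordal graphs:
\begin{itemize}
\item[(a)] given a graph $G$ and an integer $d$, decide whether $\vn(J_G)\leq d$;
\item[(b)] given a connected graph $G$, decide whether $\vn(J_G)=\gamma_c(G)$.
\end{itemize}
\end{theoremx}

Suppose that $\vn(J_G)$ were, like $\gamma_c(G)$, the minimum of a cost over objects of polynomial size, with cost and feasibility computable in polynomial time. Then Theorem \ref{C} would give $\NP=\PSPACE$. If we also allowed a fixed number of quantifiers over sets of vertices, as in the definition of the bounds in \cite{Liw2}, then $\PSPACE$ would still collapse to the polynomial hierarchy. The same applies to any characterization of the graphs with $\vn(J_G)=\gamma_c(G)$.

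The other problem that we address concerns Gr\"obner degeneration. The initial ideals of $J_G$ are squarefree, so they have the same depth and regularity as $J_G$ \cite{CV}. The inequality $\vn(J_G)\leq\vn(\init(J_G))$ holds for closed graphs with a closed labelling \cite[Theorem 3.11]{JS}, and more generally under a radicality hypothesis \cite[Theorem 3.15]{ASS}. Jaramillo-Velez and Seccia suggested that it holds for all graphs; see the introduction and Question 3.13 of \cite{JS}. We show that it can fail for all monomial orders at once, and we find the optimal substitute.

\begin{theoremx}[Theorem \ref{grobner}]\label{D}
Let $G$ be a graph, let $\prec$ be a monomial order, and set $d=\vn(\init(J_G))$. Then
$$
\vn(J_G)\leq\max\{d,\lfloor d^2/2\rfloor\},
$$
and equality occurs for every $d\geq2$. Moreover, for every $k\geq2$ there is a graph with $\vn(J_G)=k(k-1)$ and $\vn(\init(J_G))\leq2k$ for all monomial orders.
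\end{theoremx}

The proofs go through polynomials that vanish on the diagonal arrangement of a hypergraph. We first show that the least degree of such a polynomial, suitably measured, is always the v-number of a chordal graph (Theorem \ref{realization}). We then build hypergraphs for which the polynomials of low degree correspond to multiway tables with prescribed zeros and vanishing margins (Proposition \ref{tables}). These tables can represent both simplicial cycles and the runs of a Turing machine.

Some ingredients have precedents elsewhere. Ideals of diagonal arrangements were studied in \cite{LL,BPS}, and weighted complexes with vanishing margins are used in \cite{DGJ} to produce divisors on $\overline M_{0,n}$. Over $\mathbb C$, our vanishing conditions are of the type that defines valence bond ground states \cite{AKLT}, and encoding a computation in a common kernel of linear constraints is the idea behind quantum satisfiability \cite{Bra}. Our use of configuration graphs is standard; compare the treatment of succinct determinants in \cite{GKP}.

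Lastly, Section \ref{examples} contains some examples, among them a failure of the inequality $\vn(J_G)\leq\vn(\init(J_G))$ on seven vertices.

\section{Preliminaries}

Here we fix notation and prepare the tools used in Section \ref{main}. Graphs are finite and simple, with vertex set $[n]$. We write $G_U$ for the subgraph induced on $U$ and $G\setminus T$ for $G_{[n]\setminus T}$, and we identify a connected component with its vertex set. For complexity theory we refer to \cite{AB}.

\subsection{Binomial edge ideals}
Let $S=K[x_1,\dots,x_n,y_1,\dots,y_n]$ and $f_{uv}=x_uy_v-x_vy_u$. The \emph{binomial edge ideal} $J_G$, introduced in \cite{HHHKR,Oht}, is generated by the $f_{uv}$ with $\{u,v\}\in E(G)$. For $T\subseteq[n]$, let $P_T$ be the prime ideal generated by the $x_v,y_v$ with $v\in T$ and by the $f_{uv}$ with $u,v$ in the same component of $G\setminus T$. It contains no other variable, and no $f_{uv}$ with $u,v$ in different components of $G\setminus T$.

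\begin{theorem}[{\cite[Theorem 3.2]{HHHKR}}]\label{decomposition}
One has $J_G=\bigcap_{T\subseteq[n]}P_T$. In particular, $J_G$ is radical and each of its associated primes is some $P_T$.
\end{theorem}

A set $D$ is a \emph{connected dominating set} of a connected graph $G$ if $G_D$ is connected and each vertex outside $D$ has a neighbour in $D$. The least size of such a set is $\gamma_c(G)$.

\begin{theorem}[{\cite[Theorem 3.2]{JS}; see also \cite[Theorem 3.6]{ASS}}]\label{domination}
If $G$ is connected and not complete, then $\vn(J_G)\leq\vn_{P_\emptyset}(J_G)=\gamma_c(G)$.
\end{theorem}

We grade $S$ by $\mathbb Z^n$, giving $x_v$ and $y_v$ the $v$-th unit vector as degree. For $a\in\mathbb N^n$ and $U\subseteq[n]$, put $a(U)=\sum_{v\in U}a_v$ and $|a|=a([n])$.

\begin{remark}\label{homogeneous}
If $\mathfrak p$ is an associated prime of a radical ideal $I$, then $(I:f)=\mathfrak p$ exactly when $f\in(I:\mathfrak p)\setminus I$. Passing to homogeneous components, we see that $\vn(J_G)$ is attained by a $\mathbb Z^n$-homogeneous polynomial, and that the v-number of a squarefree monomial ideal is attained by a monomial.
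\end{remark}

Let $a\in\mathbb N^n$ have support $A$, and let $A_1,\dots,A_k$ be the components of $G_A$. For $f\in S_a$, we denote by $\bar f\in K[t_1,\dots,t_k]$ the result of the substitution
$$
x_v\mapsto t_i,\qquad y_v\mapsto1\qquad(v\in A_i).
$$
The next two lemmas are essentially restatements of the Gr\"obner basis of \cite[Theorem 2.1]{HHHKR}. We give direct proofs.

\begin{lemma}\label{pieces}
The map $f\mapsto\bar f$ on $S_a$ has kernel $(J_G)_a$. Its image consists of the polynomials $g$ with $\deg_{t_i}g\leq a(A_i)$ for all $i$.
\end{lemma}

\begin{proof}
The description of the image is clear. The space $(J_G)_a$ is spanned by monomial multiples of the $f_{uv}$ with $\{u,v\}\in E(G_A)$, and these map to zero. It remains to see that two monomials $x^by^{a-b}$ with the same image are congruent modulo $J_G$.

It suffices to show that one unit of $b$ can be moved from $u$ to $v$, without changing the congruence class, whenever $u\neq v$ lie in the same $A_i$, $b_u>0$ and $b_v<a_v$. This is clear if $u$ and $v$ are adjacent. Otherwise, let $z$ be an interior vertex of a shortest path from $u$ to $v$ in $G_A$, and use induction on the distance. If $b_z<a_z$, move a unit from $u$ to $z$ and then from $z$ to $v$. If $b_z=a_z>0$, make these two moves in the opposite order.
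\end{proof}

A monomial order $\prec$ defines a total order on the vertices, by $u<v$ if $x_uy_v\succ x_vy_u$. For the lexicographic order with $x_1\succ\dots\succ x_n\succ y_1\succ\dots\succ y_n$, this is the usual order of $[n]$. The \emph{support} of a set $W$ of variables is the set $U$ of their indices. An \emph{inversion} of $W$ is a pair $x_u,y_v\in W$ such that $u<v$ and $u,v$ lie in the same component of $G_U$.

\begin{lemma}\label{inversions}
A monomial lies in $\init(J_G)$ if and only if the set of variables dividing it has an inversion. In particular, $\init(J_G)$ is squarefree.
\end{lemma}

\begin{proof}
By Lemma \ref{pieces}, a monomial of $S_a$ lies outside $\init(J_G)$ exactly when it is the smallest monomial of $S_a$ with its image. Replacing an inversion $x_uy_v$ by $x_vy_u$ gives a smaller monomial with the same image, so the smallest one has no inversion.

Now let $m\neq m'$ be monomials of $S_a$ with the same image. Comparing exponents, we find $u\neq v$ in one component of $G_A$ with $x_uy_v\mid m$ and $x_vy_u\mid m'$. Hence $m$ or $m'$ has an inversion, and the smallest monomial is the only one with none.
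\end{proof}

\subsection{Diagonals and colon ideals}
Let $e\subseteq[k]$ have at least two elements. We say that $g\in K[t_1,\dots,t_k]$ \emph{vanishes on the diagonal} $D_e$ if it becomes the zero polynomial when the variables $t_i$ with $i\in e$ are identified.

\begin{definition}
Let $A\subseteq[n]$, and let $A_1,\dots,A_k$ be the components of $G_A$. For $v\notin A$, put $e(v)=\{i\mid v\text{ has a neighbour in }A_i\}$, and let
$$
T(A)=\{v\notin A\mid |e(v)|\geq2\}.
$$
We call $A$ \emph{admissible} if, for each component $C$ of $G\setminus T(A)$, either $C$ is a clique disjoint from $A$, or $A\cap C$ is a connected dominating set of $G_C$.
\end{definition}

Up to the treatment of cliques, these are the sets that appear in the lower bound of \cite[Section 4]{Liw2}. The $\mathbb Z^n$-grading is also used to bound v-numbers in \cite{DKK}. We need the following test.

\begin{proposition}\label{test}
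Let $f\in S_a\setminus J_G$, and let $A$ be the support of $a$. Then $(J_G:f)$ is prime if and only if $A$ is admissible and $\bar f$ vanishes on $D_{e(v)}$ for all $v\in T(A)$.
\end{proposition}

\begin{proof}
All memberships in $J_G$ below are decided by Lemma \ref{pieces}, applied in the degree of the product. Note that $\bar f\neq0$. Adding a vertex $v$ to $A$ merges precisely the components indexed by $e(v)$. Therefore
\begin{equation}\label{variables}
x_vf\in J_G\iff y_vf\in J_G\iff v\in T(A)\text{ and }\bar f\text{ vanishes on }D_{e(v)}.
\end{equation}

Suppose that $(J_G:f)$ is prime. By Theorem \ref{decomposition} it equals some $P_T$, and $T\subseteq T(A)$ by \eqref{variables}. If $u\in A_i$ and $v\in A_j$ with $i\neq j$, then $\overline{f_{uv}f}=(t_i-t_j)\bar f\neq0$, so $f_{uv}\notin P_T$. Thus the $A_i$ lie in different components of $G\setminus T$. This forces $T=T(A)$, and \eqref{variables} gives the required vanishing.

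Next, take $u\neq v$ in a component $C$ of $G\setminus T$, so that $f_{uv}f\in J_G$. The $A_i$ lie in different components of $G_{A\cup\{u,v\}}$, so the substitution for this support does not kill $f$. It must then kill $f_{uv}$, which means that $u$ and $v$ are connected in $G_{A\cup\{u,v\}}$. If $C\cap A=\emptyset$, it follows that $C$ is a clique. Otherwise $C\cap A$ is a single $A_i$, and taking $u\in A_i$ shows that it dominates $C$. Hence $A$ is admissible.

Conversely, assume the two conditions and put $T=T(A)$. If $u,v$ lie in one component of $G\setminus T$, then they are connected in $G_{A\cup\{u,v\}}$, so $f_{uv}f\in J_G$. Together with \eqref{variables}, this gives $P_T\subseteq(J_G:f)$. Since $f^2\notin J_G$, we get $f\notin P_T$, and so $(J_G:f)\subseteq(P_T:f)=P_T$.
\end{proof}

In particular, if $A$ is admissible and $g\neq0$ vanishes on $D_{e(v)}$ for all $v\in T(A)$, then
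\begin{equation}\label{upper}
\vn(J_G)\leq\sum_{i=1}^k\max\{|A_i|,\deg_{t_i}g\}.
\end{equation}
Indeed, we may choose $a$ with support $A$ such that $a(A_i)$ is the $i$-th summand, and lift $g$ to $S_a$.

\begin{remark}\label{matrices}
The set $[n]$ is admissible, so $\vn(J_G)\leq n$. Let $a$ have admissible support $A$, with $|a|\leq n$. Let $M_a$ be the matrix, in the monomial bases, of the map that restricts a polynomial $g$ with $\deg_{t_i}g\leq a(A_i)$ to all the $D_{e(v)}$, $v\in T(A)$. It has entries $0$ and $1$, at most $2^n$ columns and at most $n2^n$ rows. By Proposition \ref{test}, $\vn^K(J_G)$ is the least $|a|$ for which $M_a$ has a nonzero kernel over $K$.

Consequently, $\vn^K(J_G)$ depends only on the characteristic of $K$, and $\vn^{\mathbb F_p}(J_G)\leq\vn^{\mathbb Q}(J_G)$, with equality for all but finitely many $p$.
\end{remark}

\section{Universality of v-numbers}\label{main}

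We first realize arbitrary diagonal arrangements by chordal graphs. This construction is then applied to the ground field, to complexity, and to initial ideals.

\subsection{v-numbers and diagonal arrangements}
A \emph{weighted hypergraph} $(H,w)$ on $[k]$, where $k\geq2$, consists of positive integers $w_1,\dots,w_k$ and a family $H$ of subsets of $[k]$, each of size at least two, whose union is $[k]$. Set $|w|=\sum w_i$ and
$$
\mu_K(H,w):=\min\Big\{\sum_{i=1}^k\max\{w_i,\deg_{t_i}g\}\ \Big|\ g\neq0\text{ vanishes on }D_e\text{ for all }e\in H\Big\},
$$
where $g$ ranges over $K[t_1,\dots,t_k]$. Such polynomials exist, for instance $\prod_{i<j}(t_i-t_j)$. Clearly $\mu_K(H,w)\geq|w|$.

\begin{definition}
For $L\geq1$, the graph $G_L(H,w)$ consists of:
\begin{itemize}
\item disjoint cliques $Q_1,\dots,Q_k$ with $|Q_i|=w_i$, with two leaves attached to each of their vertices;
\item a further clique $\Sigma=\{s_{e,l}\mid e\in H,\ l\in[L]\}$, with one leaf attached to each of its vertices;
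\item all the edges between $s_{e,l}$ and $Q_i$, whenever $i\in e$.
\end{itemize}
We write $Q_i^+$ for the set $Q_i$ together with its leaves.
\end{definition}

This graph is connected. It is also chordal: deleting first the leaves, then the $Q_i$, and then $\Sigma$, one always deletes a vertex whose remaining neighbours form a clique. The leaves and the repeated vertices in $\Sigma$ are there to prevent any prime other than $P_\Sigma$ from having a smaller local v-number.

\begin{theorem}\label{realization}
Let $G=G_L(H,w)$, where $L>\mu_K(H,w)-|w|$. Then $\vn^K(J_G)=\mu_K(H,w)$.
\end{theorem}

\begin{proof}
Write $\mu=\mu_K(H,w)$. The set $A=\bigcup Q_i$ has components $Q_1,\dots,Q_k$, and we have $T(A)=\Sigma$ and $e(s_{e,l})=e$. The components of $G\setminus\Sigma$ are the $Q_i^+$ and some isolated vertices. Thus $A$ is admissible, and $\vn(J_G)\leq\mu$ by \eqref{upper}.

For the other inequality, suppose that $(J_G:f)$ is prime for some $f\in S_a$ with $|a|<\mu$. Let now $A$ be the support of $a$, which is admissible. Call a vertex \emph{remote} if it is not in $A$ and has no neighbour in $A$. A remote vertex is not in $T(A)$, and its component in $G\setminus T(A)$ must be a clique. Hence
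\begin{equation}\label{remote}
\text{two remote vertices in one component of }G\setminus T(A)\text{ are adjacent.}
\end{equation}

\emph{Step 1: $|A\cap Q_i^+|\geq w_i$ for all $i$.} Suppose that a vertex $v\in Q_i$ and its two leaves all lie outside $A$. The other neighbours of $v$ form a clique, so $v\notin T(A)$. The two leaves then contradict \eqref{remote}.

\emph{Step 2: for each $e\in H$, some $s_{e,l}$ lies in $T(A)$ and has its leaf outside $A$.} By Step 1, at most $\mu-1-|w|\leq L-2$ vertices of $A$ lie outside $\bigcup Q_i^+$. So there are two vertices $s,s'$ of the form $s_{e,l}$ that lie outside $A$ together with their leaves. They have the same neighbours in $A$, so either both or neither belong to $T(A)$. In the second case their leaves contradict \eqref{remote}. We denote by $s_e$ one vertex with the stated property.

\emph{Step 3: $A\cap\Sigma=\emptyset$.} If $s_{e,l}\in A$, then every other neighbour of $s_e$ in $A$ is adjacent to $s_{e,l}$. This contradicts $s_e\in T(A)$.

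\emph{Step 4: $|a|\geq\mu$.} By Step 3, each nonempty set $A\cap Q_i$ lies in a component of $G_A$ contained in $Q_i^+$. Name the variable of this component $t_i$. The components adjacent to $s_e$ are exactly those with $i\in e$ and $A\cap Q_i\neq\emptyset$, and $\bar f$ becomes zero when their variables are identified. Regard $\bar f$ as a polynomial in the variables that have not been named, and let $g\in K[t_1,\dots,t_k]$ be a nonzero coefficient. Then $g$ vanishes on $D_e$ for all $e\in H$, and $\deg_{t_i}g\leq a(Q_i^+)$. With Step 1, we obtain
$$
|a|\geq\sum_ia(Q_i^+)\geq\sum_i\max\{w_i,\deg_{t_i}g\}\geq\mu.
$$
This contradiction, together with Remark \ref{homogeneous}, finishes the proof.
\end{proof}

One more vertex brings connected domination into play. Let $G^+(H,w)$ be obtained from $G_2(H,w)$ by adding a vertex $o$ adjacent to all the vertices except the leaves attached to the $Q_i$.

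\begin{proposition}\label{apex}
The graph $G=G^+(H,w)$ is connected and chordal, and
$$
\gamma_c(G)=|w|+1,\qquad\vn^K(J_G)=\min\{\mu_K(H,w),|w|+1\}.
$$
\end{proposition}

\begin{proof}
The graph is a cone over a chordal graph, with some leaves attached, so it is chordal. A connected dominating set contains every vertex that carries a leaf, and so it contains $\bigcup Q_i$. This union is disconnected, and adding $o$ makes it a connected dominating set. Hence $\gamma_c(G)=|w|+1$, and $\vn(J_G)\leq|w|+1$ by Theorem \ref{domination}.

Step 1 above holds in $G$ as well, so $\vn(J_G)\geq|w|$. If equality is attained by $f\in S_a$, then the support of $a$ lies in $\bigcup Q_i^+$. In this case the argument of Step 2 applies to $s_{e,1}$ and $s_{e,2}$, Step 3 is automatic, and Step 4 gives $\mu_K(H,w)=|w|$.

Conversely, $A=\bigcup Q_i$ is admissible, with $T(A)=\Sigma\cup\{o\}$. A polynomial that vanishes on some $D_e$ also vanishes on $D_{e(o)}=D_{[k]}$. So \eqref{upper} gives $\vn(J_G)\leq\mu_K(H,w)$.
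\end{proof}

\subsection{v-numbers and the ground field}
The goal of this subsection is the following theorem.

\begin{theorem}\label{homology}
Let $\Delta$ be a finite simplicial complex of dimension $q\geq0$. There is a connected chordal graph $G$ such that, for every field $K$, the number $\vn^K(J_G)$ equals $\gamma_c(G)-1$ if $\widetilde H_q(\Delta;K)\neq0$, and $\gamma_c(G)$ otherwise.
\end{theorem}

We prove it for a class of linear systems that is wide enough to serve in the next subsection too.

\begin{definition}
A \emph{marginal system} $\mathcal M$ consists of:
\begin{itemize}
\item a finite set $B$, partitioned into \emph{blocks} $B_1,\dots,B_r$ of size at least two, where $r\geq1$;
\item a family of subsets of $B$, called \emph{forbidden};
\item a family $\mathcal F$ of nonempty subsets of $[r]$.
\end{itemize}
A \emph{cell} is a set $\sigma\subseteq B$ that has exactly one element in each block and contains no forbidden set. Put $B_F=\bigcup_{j\in F}B_j$. We denote by $Z_K(\mathcal M)$ the space of $K$-valued functions $c$ on the cells such that
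\begin{equation}\label{margins}
\sum_{\sigma\,:\,\sigma\setminus B_F=\rho}c(\sigma)=0\qquad\text{for all }F\in\mathcal F\text{ and }\rho\subseteq B\setminus B_F.
\end{equation}
\end{definition}

We attach to $\mathcal M$ a weighted hypergraph $(H_{\mathcal M},w)$ on $B\sqcup\{\alpha,\beta,\zeta\}$. The weights are $w_\alpha=w_\beta=|B|$, and $1$ on the remaining elements. The hyperedges are:
\begin{itemize}
\item[(i)] $\{\zeta,\alpha\}$;
\item[(ii)] $\tau\cup\{\zeta,\beta\}$, where $\tau$ is a forbidden set or a two-element subset of a block;
\item[(iii)] $B_j\cup\{\alpha\}$, for $j\in[r]$;
\item[(iv)] $B_F$, for $F\in\mathcal F$.
\end{itemize}
This hypergraph has size polynomial in that of $\mathcal M$, although the number of cells may be exponential.

\begin{proposition}\label{tables}
For every field $K$,
$$
\mu_K(H_{\mathcal M},w)=\begin{cases}|w|&\text{if }Z_K(\mathcal M)\neq0,\\|w|+1&\text{if }Z_K(\mathcal M)=0.\end{cases}
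$$
\end{proposition}

\begin{proof}
Choose distinct elements $b_j,b_j'$ in each block. The polynomial
$$
(t_\zeta-t_\alpha)(t_\zeta-t_\beta)\prod_{j=1}^r(t_{b_j}-t_{b_j'})
$$
vanishes on all the diagonals. It exceeds the weights only in $t_\zeta$, and only by one. Hence $\mu_K(H_{\mathcal M},w)\leq|w|+1$.

The value $|w|$ is attained exactly when some $g\neq0$ with $\deg_{t_i}g\leq w_i$ for all $i$ vanishes on all the diagonals. By (i), such a $g$ has the form $(t_\zeta-t_\alpha)h$, where $h$ does not involve $t_\zeta$. No other hyperedge contains both $\zeta$ and $\alpha$. So the remaining conditions say that $h$ vanishes on the diagonals
\begin{equation}\label{three}
D_{\tau\cup\{\beta\}},\qquad D_{B_j\cup\{\alpha\}},\qquad D_{B_F}
\end{equation}
coming from (ii), (iii) and (iv). (If $\tau=\emptyset$, the first condition is read as $h=0$.)

Let $K'=K(t_\alpha,t_\beta)$. For $\sigma\subseteq U\subseteq B$, put
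$$
u_\sigma^U=\prod_{b\in\sigma}(t_b-t_\alpha)\prod_{b\in U\setminus\sigma}(t_b-t_\beta).
$$
For fixed $U$, these form a $K'$-basis of the polynomials of degree at most one in each $t_b$, $b\in U$. Write $h=\sum_{\sigma\subseteq B}c(\sigma)u_\sigma^B$ with $c(\sigma)\in K'$.

Setting $t_b=t_\beta$ for all $b\in\tau$ kills $u_\sigma^B$ unless $\tau\subseteq\sigma$, in which case it gives $(t_\beta-t_\alpha)^{|\tau|}u_{\sigma\setminus\tau}^{B\setminus\tau}$. These images are linearly independent. Thus $h$ vanishes on $D_{\tau\cup\{\beta\}}$ if and only if $c(\sigma)=0$ for all $\sigma\supseteq\tau$. In the same way, $h$ vanishes on $D_{B_j\cup\{\alpha\}}$ if and only if $c(\sigma)=0$ whenever $\sigma\cap B_j=\emptyset$. Together, the first two families in \eqref{three} say that $c$ is supported on the cells.

Assume this, and let $F\in\mathcal F$. Every cell has exactly $|F|$ elements in $B_F$. So setting $t_b=t$ for all $b\in B_F$ turns $h$ into
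$$
(t-t_\alpha)^{|F|}(t-t_\beta)^{|B_F|-|F|}\sum_{\rho\subseteq B\setminus B_F}\Big(\sum_{\sigma\setminus B_F=\rho}c(\sigma)\Big)u_\rho^{B\setminus B_F}.
$$
This is zero if and only if \eqref{margins} holds for $F$. We conclude that $h$ vanishes on the diagonals \eqref{three} if and only if $c\in Z_{K'}(\mathcal M)=Z_K(\mathcal M)\otimes_KK'$.

Hence $\mu_K(H_{\mathcal M},w)=|w|$ implies $Z_K(\mathcal M)\neq0$. Conversely, for $0\neq c\in Z_K(\mathcal M)$, the polynomial $g=(t_\zeta-t_\alpha)\sum c(\sigma)u_\sigma^B$ is nonzero and vanishes on all the diagonals. It has degree at most $r+1\leq|B|$ in $t_\alpha$, at most $|B|-r$ in $t_\beta$, and at most one in each other variable. So $\mu_K(H_{\mathcal M},w)=|w|$.
\end{proof}

Put $G_{\mathcal M}=G^+(H_{\mathcal M},w)$. This connected chordal graph can be constructed from $\mathcal M$ in polynomial time. By Propositions \ref{apex} and \ref{tables},
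\begin{equation}\label{dichotomy}
\vn^K(J_{G_{\mathcal M}})=\begin{cases}\gamma_c(G_{\mathcal M})-1=|w|&\text{if }Z_K(\mathcal M)\neq0,\\\gamma_c(G_{\mathcal M})=|w|+1&\text{if }Z_K(\mathcal M)=0.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{homology}]
For $j=0,\dots,q$, take a block consisting of the $j$-dimensional faces of $\Delta$ and one extra element. Forbid each extra element, and each pair of faces of consecutive dimensions that are not nested. Let $\mathcal F$ consist of all singletons, and call this system $\mathcal M_\Delta$.

Its cells are the $q$-simplices of the barycentric subdivision of $\Delta$. Orient all simplices of the subdivision by increasing dimension of the faces, and view $c$ as a $q$-chain. If $\rho$ is a $(q-1)$-simplex with no face of dimension $j$, then its coefficient in the boundary of $c$ is $(-1)^j\sum_{\sigma\supseteq\rho}c(\sigma)$. So \eqref{margins} says that $c$ is a cycle, and $Z_K(\mathcal M_\Delta)\cong\widetilde H_q(\Delta;K)$. Now apply \eqref{dichotomy}.
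\end{proof}

\begin{corollary}\label{fields}
The functions $p\mapsto\vn^{\mathbb Q}(J_G)-\vn^{\mathbb F_p}(J_G)$ on the set of primes are precisely the nonnegative integer-valued functions with finite support. Each of them comes from a connected chordal graph.
\end{corollary}

\begin{proof}
The conditions are necessary by Remark \ref{matrices}. For the converse, note first that $\mu_K$ is additive on disjoint unions of weighted hypergraphs. Indeed, polynomials for the parts can be multiplied. In the other direction, take a polynomial for the union and fix one part. Any nonzero coefficient with respect to the variables outside that part is a polynomial for it, with no larger degrees.

Let $\delta$ be nonnegative with finite support. If $\delta=0$, take a complete graph. Otherwise, let $\Delta_p$ be a triangulation of a disc attached to a circle by a map of degree $p$. Then $\widetilde H_2(\Delta_p;K)\neq0$ if and only if $K$ has characteristic $p$. Let $(H,w)$ be the disjoint union, over all $p$, of $\delta(p)$ copies of the weighted hypergraph of $\mathcal M_{\Delta_p}$, and put $N=\sum_p\delta(p)$. Proposition \ref{tables} gives
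$$
\mu_{\mathbb Q}(H,w)=|w|+N,\qquad\mu_{\mathbb F_p}(H,w)=|w|+N-\delta(p).
$$
By Theorem \ref{realization}, the graph $G_{N+1}(H,w)$ is as required.
\end{proof}

\subsection{The complexity of v-numbers}
Throughout this subsection the field is fixed.

\begin{theorem}\label{pspace}
Deciding whether $\vn(J_G)\leq d$, and deciding for connected $G$ whether $\vn(J_G)=\gamma_c(G)$, are $\PSPACE$-complete problems under polynomial-time many-one reductions. Both remain so for connected chordal graphs.
\end{theorem}

For the proof, we observe that marginal systems can simulate Boolean circuits. Our circuits have fan-in at most two, and their size counts both inputs and gates.

\begin{lemma}\label{circuits}
Let $\Omega\subseteq\{0,1\}^N$ be the set accepted by a circuit of size $s$. Let $\pi_1,\dots,\pi_h$ be the projections of $\Omega$ onto given proper subsets of the coordinates. One can construct in polynomial time a marginal system $\mathcal M$, with $s$ blocks of size two, $O(s)$ forbidden sets and $|\mathcal F|\leq h$, such that for every field $K$
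$$
Z_K(\mathcal M)\cong\{c\colon\Omega\to K\mid c\text{ sums to zero on every fibre of every }\pi_j\}.
$$
\end{lemma}

\begin{proof}
For each input and each gate, take a block consisting of its two truth values. Forbid the value $0$ at the output, and each assignment to a gate and its predecessors that violates the gate. The inputs determine the values of all gates, so the cells correspond bijectively to $\Omega$. For each $j$, put into $\mathcal F$ the set of all blocks except those of the coordinates retained by $\pi_j$. Then \eqref{margins} is the stated condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pspace}]
The rank of a $0/1$ matrix over a fixed prime field can be computed in space polylogarithmic in the size of the matrix \cite{Mul,BCP}. The matrices $M_a$ of Remark \ref{matrices} have size $2^{O(n)}$, and any given entry can be computed in time polynomial in $n$. Recomputing entries when they are needed, we can test in polynomial space whether $M_a$ has a nonzero kernel. Running through all $a$ with $|a|\leq n$ gives $\vn(J_G)$. Since $\gamma_c(G)$ can also be found in polynomial space, both problems lie in $\PSPACE$.

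For hardness, fix a deterministic Turing machine that works in polynomial space, and consider an input word. Encode the configurations within the space bound by binary strings of polynomial length $\ell$. We may assume that the initial configuration $\kappa_0$ is not accepting. View the elements of $V=\{0,1\}^{2\ell}$ as pairs $(\kappa,j)$, where $0\leq j<2^\ell$ is a counter. Define a partial map $\nu$ on $V$ by
$$
\nu(\kappa,j)=\begin{cases}(\kappa_0,0)&\text{if }\kappa\text{ is accepting},\\(\kappa',j+1)&\text{if }\kappa\text{ is not halting, has successor }\kappa',\text{ and }j<2^\ell-1.\end{cases}
$$
This map has no fixed point. Because of the counter, any periodic orbit passes through $(\kappa_0,0)$. An accepting run repeats no configuration, so it takes fewer than $2^\ell$ steps. Thus $\nu$ has a periodic orbit if and only if the word is accepted.

Let $\Gamma$ be the bipartite graph on two copies of $V$ with edge set
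$$
\Omega=\{(u,v)\in V\times V\mid v=u\text{ or }v=\nu(u)\}.
$$
A periodic orbit of length $m\geq2$ gives a cycle of length $2m$ in $\Gamma$. Conversely, let a cycle of $\Gamma$ have left vertices $U$ and right vertices $U'$, so that $|U|=|U'|$. Each $u\in U$ must have both $u$ and $\nu(u)$ as neighbours on the cycle. Hence $U=U'$ and $\nu(U)\subseteq U$, so $\nu$ has a periodic orbit.

A circuit that accepts $\Omega$ can be written down in polynomial time. Apply Lemma \ref{circuits} with the two projections onto $V$. Then $Z_K(\mathcal M)$ is the space of labellings of the edges of $\Gamma$ that sum to zero at each vertex. A cycle has even length, so it carries such a labelling, with alternating values $1$ and $-1$. A forest carries no nonzero one, since its support would have a vertex of degree one. Therefore $Z_K(\mathcal M)\neq0$ if and only if the word is accepted.

By \eqref{dichotomy}, the word is accepted exactly when $\vn(J_{G_{\mathcal M}})\leq|w|$, and rejected exactly when $\vn(J_{G_{\mathcal M}})=\gamma_c(G_{\mathcal M})$. As $\PSPACE$ is closed under complements, both problems are $\PSPACE$-hard.
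\end{proof}

\subsection{v-numbers of initial ideals}
We now determine how far the v-number can drop under Gr\"obner degeneration.

\begin{theorem}\label{grobner}
The following hold over every field.
\begin{itemize}
\item[(a)] If $d=\vn(\init(J_G))$ for a graph $G$ and a monomial order $\prec$, then $\vn(J_G)\leq\max\{d,\lfloor d^2/2\rfloor\}$.
\item[(b)] For each $d\geq2$, there are a connected chordal graph $G$ and a lexicographic order with $\vn(\init(J_G))=d$ and $\vn(J_G)=\lfloor d^2/2\rfloor$.
\item[(c)] For each $k\geq2$, there is a connected chordal graph $G$ with $\vn(J_G)=k(k-1)$ and $\vn(\init(J_G))\leq2k$ for every monomial order.
\end{itemize}
\end{theorem}

\begin{proof}
Write $I=\init(J_G)$.

(a) Choose a monomial $m$ of degree $d$ such that $(I:m)$ is prime. Let $M$ be the set of variables dividing $m$, let $A$ be its support, and let $A_1,\dots,A_k$ be the components of $G_A$. Let $W$ be the set of variables outside $(I:m)$, and let $U$ be its support. By Lemma \ref{inversions}, $M$ has no inversion, and a variable $z$ lies in $W$ if and only if $M\cup\{z\}$ has none. In particular $M\subseteq W$. Since $(I:m)$ is prime, it does not contain the product of the variables in $W$. So $W$ has no inversion.

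Call $v$ a \emph{pivot} if $x_v,y_v\in W$. No component of $G_U$ contains two pivots. We make three observations.
\begin{itemize}
\item[(1)] Each $A_i$ contains a pivot. Take the largest $v\in A_i$ with $y_v\in M$, or the smallest vertex of $A_i$ if there is no such $v$.
\item[(2)] If $v\notin A$ and $e(v)=\emptyset$, then $v$ is a pivot.
\item[(3)] If $v\notin U$, then there are $x_u,y_{u'}\in M$ such that $u$ and $u'$ lie in two different components of $G_A$, both adjacent to $v$.
\end{itemize}
To prove (3), note that $M\cup\{x_v\}$ and $M\cup\{y_v\}$ both have an inversion, necessarily in the component of $v$ in $G_{A\cup\{v\}}$. If one of these inversions avoids the new variable, it is a pair $x_u,y_{u'}\in M$ with $u<u'$. Otherwise they provide $x_u,y_{u'}\in M$ with $u<v<u'$. In both cases $u$ and $u'$ lie in different components of $G_A$, because $M$ has no inversion.

By (3), $[n]\setminus U\subseteq T(A)$. Equality holds, since by (1) a vertex of $U\cap T(A)$ would connect two pivots. Let $C$ be a component of $G_U=G\setminus T(A)$. If $C$ meets $A$, then by (1) and (2) it contains exactly one $A_i$, and this set dominates $C$. If $C$ misses $A$, then all its vertices are pivots by (2), so it is a single vertex. Thus $A$ is admissible.

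Form the product $g$ of the factors $t_i-t_j$, one for each pair $x_u,y_{u'}\in M$ with $u\in A_i$, $u'\in A_j$ and $i\neq j$. (Such products also underlie the upper bound in \cite{Liw1}.) By (3), $g$ vanishes on $D_{e(v)}$ for all $v\in T(A)$. Let $X_i$ and $Y_i$ count the $x$-variables and the $y$-variables of $M$ with index in $A_i$, and put $X=\sum X_i$ and $Y=\sum Y_i$. If $XY=0$, then $g=1$ and \eqref{upper} gives $\vn(J_G)\leq|A|\leq d$. Otherwise both $|A_i|$ and $\deg_{t_i}g$ are at most $X_iY+Y_iX$. Since $X+Y\leq d$, we get from \eqref{upper} that
$$
\vn(J_G)\leq2XY\leq\lfloor d^2/2\rfloor.
$$

For (b) and (c), let $H$ be the edge set of a graph on $[k]$ without isolated vertices, and let all weights be $1$. A polynomial vanishes on all the $D_e$ if and only if it is divisible by $\prod_{\{i,j\}\in H}(t_i-t_j)$. So, for $G=G_L(H,w)$ with $L=2|H|$, Theorem \ref{realization} gives $\vn(J_G)=2|H|$.

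Write $Q_i=\{r_i\}$. Given a monomial order, let $W$ consist of the following variables: both variables of each $r_i$; both variables of each leaf attached to $\Sigma$; and, for each leaf $u$ of $r_i$, the variable $x_u$ if $u>r_i$ and the variable $y_u$ if $u<r_i$. The support of $W$ misses $\Sigma$, and $W$ has no inversion. Hence, if $m$ is a monomial in $W$ such that
\begin{equation}\label{witness}
zm\in I\quad\text{for every variable }z\notin W,
\end{equation}
then $(I:m)$ is the prime generated by the variables outside $W$.

(c) The monomial $m=\prod_ix_{r_i}y_{r_i}$ satisfies \eqref{witness} for every order. Indeed, the missing variable of a leaf of $r_i$ forms an inversion with $x_{r_i}$ or $y_{r_i}$. A variable of a vertex of $\Sigma$ connects two vertices $r_i<r_j$, and creates the inversion $x_{r_i},y_{r_j}$. So $\vn(I)\leq2k$. It remains to take for $H$ the complete graph.

(b) Take $k=d$, and let $H$ be complete bipartite, with parts $R$ and $R'$ of sizes $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$. Then $\vn(J_G)=\lfloor d^2/2\rfloor$. Label $G$ so that the $r_i$ with $i\in R$ come first and the $r_j$ with $j\in R'$ come last, and use the lexicographic order. The inversions used in (c) now involve only $x_{r_i}$ for $i\in R$ and $y_{r_j}$ for $j\in R'$. So $m=\prod_{i\in R}x_{r_i}\prod_{j\in R'}y_{r_j}$ satisfies \eqref{witness}, and $\vn(I)\leq d$. The bound in (a) is strictly increasing in $d$, which forces $\vn(I)=d$.
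\end{proof}

\section{Some examples}\label{examples}

\subsection{Exceptional characteristics}
Call a prime $p$ \emph{exceptional} for $G$ if $\vn^{\mathbb F_p}(J_G)\neq\vn^{\mathbb Q}(J_G)$. Applied to a triangulation of the real projective plane, Theorem \ref{homology} gives a chordal graph whose only exceptional prime is $2$. Circuits give much more extreme behaviour.

\begin{example}
For every $\ell\geq2$ there is a connected chordal graph with $O(\ell)$ vertices whose exceptional primes are exactly the primes $p<2^\ell$. To see this, let
$$
\Omega=\{(N,u,v,\varepsilon)\mid 0\leq u,v<N<2^\ell,\ \varepsilon\in\{0,1\},\ v\equiv u+\varepsilon\ (\mathrm{mod}\ N)\}.
$$
With integers written in binary, this set is accepted by a circuit of size $O(\ell)$. Apply Lemma \ref{circuits} with the projections onto $(N,u)$, $(N,v)$ and $(N,\varepsilon)$. The first two conditions say that $c(N,u,v,\varepsilon)=(-1)^\varepsilon\lambda_N$ for some $\lambda_N\in K$. The third then says that $N\lambda_N=0$. So $Z_K(\mathcal M)\neq0$ if and only if the characteristic of $K$ is positive and less than $2^\ell$. By \eqref{dichotomy}, the graph $G_{\mathcal M}$ has the stated property.
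\end{example}

\begin{example}
A claw-free graph has no exceptional primes. Indeed, each $e(v)$ has at most two elements, so the vanishing condition in Proposition \ref{test} is divisibility by a product of linear forms $t_i-t_j$. This explains why the phenomenon does not show up for closed graphs or cycles.
\end{example}

By Corollary \ref{fields}, the difference between the v-numbers over two fields can be arbitrarily large. We do not know whether the same is true of their ratio.

\begin{question}
Is there a constant $C$ such that $\vn^{\mathbb Q}(J_G)\leq C\,\vn^{\mathbb F_p}(J_G)$ for all graphs $G$ and all primes $p$?
\end{question}

\subsection{Initial ideals}
If the labelling may be chosen freely, the v-number can drop already for a path.

\begin{example}
Let $G$ be the path with consecutive vertices $2,6,3,1,4,7,5$, and let $\prec$ be the lexicographic order. Lemma \ref{inversions} gives
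$$
(\init(J_G):x_1y_6y_7)=(x_2,x_5,x_3,y_3,x_4,y_4),
$$
so $\vn(\init(J_G))\leq3$. An admissible set of this path is dominating, and its consecutive components are separated by a single vertex. So the only admissible set with at most three elements is $\{6,1,7\}$. For this set, $\bar f$ must be divisible by $(t_1-t_2)(t_2-t_3)$, which requires degree $4$. Therefore $\vn(J_G)=4$.
\end{example}

Finally, there is no bound in the direction opposite to Theorem \ref{grobner}(a).

\begin{example}
Take $N\geq1$ disjoint paths $s_j,u_j,v_j$, and join two new vertices $a,b$ to every $s_j$. The set $\{a,b\}$ is admissible, and \eqref{upper} with $g=t_1-t_2$ gives $\vn(J_G)\leq2$.

Now let $A$ be the support of a monomial that attains $\vn(\init(J_G))$. We saw in the proof of Theorem \ref{grobner}(a) that the components of $G\setminus T(A)$ that miss $A$ are single vertices, and that the others are dominated by $A$. If $A$ missed $\{s_j,u_j,v_j\}$, the component containing $u_j$ and $v_j$ would be of neither kind. Hence $\vn(\init(J_G))\geq N$ for every monomial order.
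\end{example}

\end{document}
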